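\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Sets with empty interior in OAGs of dp-rank 2]{Definable sets with empty interior in ordered Abelian groups of dp-rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolich and Goodrick showed that a divisible ordered Abelian group of dp-rank at most $2$ which defines an infinite discrete set can define neither a dense-codense set nor a Cantor-like set. We give a short elementary proof of this theorem (Theorem~\ref{main}) and of its extension to burden $2$ (Theorem~\ref{burden2}). The same argument shows that in dp-rank $2$ a Cantor-like set excludes a dense-codense set, which establishes their trichotomy conjecture (Corollary~\ref{trichotomy}).
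\end{abstract}

\maketitle

\section{Introduction}

This note concerns three ways in which an infinite definable subset of a divisible ordered Abelian group (OAG) may fail to have interior: it may be discrete, it may be dense and codense in an interval, or it may resemble the Cantor set. None of these occurs in dp-rank $1$, by work of Goodrick \cite{G} and Simon \cite{S}. In dp-rank $2$, the first occurs in $\langle \mathbb{R}; <, +, \mathbb{Z}\rangle$ and the second in $\langle \mathbb{R}; <, +, \mathbb{Q}\rangle$ (see \cite{DG17}). The main theorem of Dolich and Goodrick in \cite{DG} says that in dp-rank $2$ the first excludes the other two. Our goal is to give a simpler proof.

The proof in \cite[Theorem 2.9]{DG} finds a convex subgroup of dp-rank $1$, makes it definable by passing to the Shelah expansion, and then applies Simon's theorem \cite[Theorem 3.6]{S} that infinite definable sets in a dp-minimal divisible OAG have interior. Most of the work lies in that theorem. Simon first uses forking and invariant types to show that a definable set $X$ has only finitely many germs up to translation. He then makes the germs agree on neighborhoods of a uniform size, using a lemma of Goodrick on functions into the Dedekind completion. From this he deduces that a piece of $X$ is locally a coset of a subgroup of finite index, and only then does divisibility enter. The version of Jahnke, Simon and Walsberg \cite[Proposition 3.6]{JSW} follows the same plan, as does the proof of the extension to burden $2$ in \cite[Theorem 2.26]{DG}.

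We use divisibility at the start, and then none of the preceding steps is needed. A dense-codense set $X$ splits every coset of a small convex subgroup $G$, so its trace on such a coset has a proper stabilizer in $G$. A divisible group is not covered by finitely many cosets of proper subgroups. Hence, given finitely many intervals, there are infinitely many translates of $X$ which differ pairwise on each of them. By Ramsey's theorem and NIP, symmetric differences of these translates supply a new row for an inp-pattern (Lemma~\ref{dense}).

The proof occupies Section 2. Apart from the standard relation between dp-rank and burden, it relies only on compactness and Ramsey's theorem. Since Lemma~\ref{dense} adds a row to \emph{any} pattern whose cells contain suitable intervals, it also applies to the pattern produced by a Cantor-like set. In Section 3 we use this to prove the trichotomy conjectured in the introduction of \cite{DG}, and we recover Simon's theorem.

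Several ingredients are borrowed. Lemma~\ref{discrete} is the construction of \cite[Lemma 2.2]{DG}. Lemma~\ref{nowhere} is \cite[Lemma 3.3]{G}, argued as in \cite[Lemma 3.1]{JSW}, with the added observation that the cells have interior. Groups of periods of a definable set appear in \cite[Section 3]{S}, taking differences along an indiscernible sequence is a standard use of NIP, and Fact~\ref{neumann} is a case of B.~H.~Neumann's covering lemma \cite{N}. What is new, to our knowledge, is Lemma~\ref{dense} and its use in place of the analysis of germs. We include proofs of all of these lemmas.

\subsection{Notation and basic definitions}

We write $\mc{R} = \langle R; <, +, \ldots\rangle$ for an expansion of a nontrivial densely ordered OAG. Definable sets may use parameters, and an \emph{interval} is a nonempty set of the form $(a,b)$ with $a,b \in R$. Following \cite{DG}, we call a set \emph{Cantor-like} if it is nonempty, closed and nowhere dense and none of its points is isolated.

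We describe inp-patterns in terms of sets. In the next definition $\mc{R}$ is taken to be $\omega_1$-saturated.

\begin{definition}
A \emph{row} is a sequence $(A_i : i<\omega)$ of subsets of $R$, defined by instances of a single formula, which is $k$-inconsistent for some $k$: any $k$ terms with distinct indices have empty intersection. Given $n$ rows, a \emph{cell} is an intersection of $n$ sets, one from each row. The rows form an \emph{inp-pattern of depth $n$} if all cells are nonempty. The \emph{burden} of $\mc{R}$ is at most $n$ if there is no inp-pattern of depth $n+1$.

Let $I$ be an interval. An inp-pattern is \emph{in $I$} if every cell meets $I$, and it is \emph{thick in $I$} if every cell contains a subinterval of $I$.
\end{definition}

For example, any sequence of pairwise disjoint subintervals of $I$ is an inp-pattern of depth $1$ which is thick in $I$.

\begin{definition}
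A definable set $X \subseteq R$ has \emph{NIP translates} if the formula $x \in X-y$ does not have the independence property. That is, there is an $n$ such that for all $c_1, \ldots, c_n \in R$, there is an $S \subseteq \{1,\ldots,n\}$ for which no $x \in R$ satisfies
\begin{equation}\label{omit}
x \in X - c_k \iff k \in S \qquad (1 \leq k \leq n).
\end{equation}
\end{definition}

Dp-rank enters only through the following fact; see \cite{A} or \cite[Chapter 4]{Guide}.

\begin{fact}\label{adler}
A theory of finite dp-rank is NIP, and its burden equals its dp-rank.
\end{fact}

\section{Adding rows to inp-patterns}

In this section we show how each of the three kinds of sets contributes a row to an inp-pattern, and then we deduce the main theorem. Our standing assumptions are:

\begin{itemize}
\item $\mc{R}$ is an expansion of a densely ordered OAG;
\item $\mc{R}$ is $\omega_1$-saturated.
\end{itemize}

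The second assumption is harmless, since a counterexample to any of our theorems remains one in every elementary extension. It implies that any countably many positive elements have a positive lower bound. Divisibility is assumed only where stated.

\begin{lem}\label{discrete}
Suppose that $\mc{R}$ defines an infinite discrete set $D$. Then there is an interval $B$ around $0$ such that if there is an inp-pattern of depth $n$ in $B$, then $\mc{R}$ has an inp-pattern of depth $n+1$.
\end{lem}

\begin{proof}
Pick distinct points $d_k \in D$ for $k<\omega$. By saturation there is a $\delta>0$ such that the definable set
$$E = \{d \in D \,:\, (d-2\delta, d+2\delta) \cap D = \{d\}\}$$
contains every $d_k$. Let $B = (-\delta,\delta)$, so that the intervals $d+B$ for $d \in E$ are pairwise disjoint. For $A \subseteq R$ put $A^* = E + (A \cap B)$. For $d \in E$ and $b \in B$, we have $d+b \in A^*$ if and only if $b \in A$. Thus $A \mapsto A^*$ takes rows to rows.

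Apply this operation to a pattern in $B$, and append the row $(d_k+B : k<\omega)$. If $b \in B$ lies in a cell of the original pattern, then $d_k+b$ lies in the corresponding starred sets and in $d_k+B$. So all the new cells are nonempty.
\end{proof}

\begin{lem}\label{nowhere}
If an interval $I$ contains an infinite, definable, nowhere dense set $Z$, then there is an inp-pattern of depth $2$ which is thick in $I$.
\end{lem}

\begin{proof}
Pick a strictly monotone sequence $(z_j : j<\omega)$ in $Z$, and let $J_j$ be the interval between $z_{2j}$ and $z_{2j+2}$. These are pairwise disjoint subintervals of $I$, each meeting $Z$, and they form the first row.

Write $Z_\delta = Z + (-\delta,\delta)$. We choose positive elements $\delta_0 > \delta_1 > \ldots$ recursively, starting from any $\delta_0>0$. Given $\delta_i$, each set $J_j \cap Z_{\delta_i}$ is open and nonempty, so it contains an interval $(q_j - 2\eta_j, q_j+2\eta_j)$ disjoint from $Z$. Take a positive $\delta_{i+1}$ below $\delta_i$ and all the $\eta_j$. Then
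$$(q_j-\eta_j, q_j+\eta_j) \subseteq J_j \cap (Z_{\delta_i} \setminus Z_{\delta_{i+1}})$$
for every $j$. The pairwise disjoint sets $Z_{\delta_i} \setminus Z_{\delta_{i+1}}$ form the second row.
\end{proof}

The next fact follows from Neumann's lemma \cite{N}, because proper subgroups of a divisible Abelian group have infinite index. It also has a quick direct proof.

\begin{fact}\label{neumann}
A divisible Abelian group $G$ is not a union of finitely many cosets of proper subgroups.
\end{fact}

\begin{proof}
Let the cosets be $g_l+H_l$ for $1 \leq l \leq m$. Choose $s_l \in G$ with $m!\,s_l \notin H_l$, so that $ks_l \notin H_l$ for $1 \leq k \leq m$. Consider the sums $j_1s_1 + \ldots + j_ms_m$ with $0 \leq j_1,\ldots,j_m \leq m$. When the other coefficients are fixed, at most one value of $j_l$ puts the sum in $g_l+H_l$. So at most $m(m+1)^{m-1}$ of the $(m+1)^m$ choices of coefficients give a sum in the union.
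\end{proof}

We now come to the key step.

\begin{lem}\label{dense}
Suppose that $\mc{R}$ is divisible, and that $X$ is a definable set with NIP translates which is dense and codense in an interval $I$. Then every inp-pattern of finite depth which is thick in $I$ can be extended by one row to an inp-pattern in $I$.
\end{lem}

\begin{proof}
Let $n$ witness that $X$ has NIP translates. Choose a subinterval of $I$ inside each cell, and list these intervals as $U_1, U_2, \ldots$. We seek $a_i, b_i \in R$ for $i<\omega$ such that the symmetric differences
$$Y_i = (X-a_i) \mathbin{\triangle} (X-b_i)$$
are $n$-inconsistent and each of them meets every $U_l$. These requirements form a countable set of formulas, so by saturation it suffices to meet them for finitely many intervals $U_1, \ldots, U_m$.

Pick points $p_l$ and an $\epsilon>0$ with $(p_l-\epsilon, p_l+\epsilon) \subseteq U_l$ for $1 \leq l \leq m$, and let
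$$G = \{g \in R \,:\, k|g| < \epsilon \text{ for all } k \in \mathbb{N}\}.$$
This is a convex, hence divisible, subgroup of $R$, and it is nonzero by saturation. Put $X_l = X \cap (p_l+G)$. The coset $p_l+G$ contains a subinterval of $I$, so it contains some $x \in X$ and some $x' \notin X$. Therefore the stabilizer
$$H_l = \{g \in G \,:\, X_l - g = X_l\}$$
omits $x-x'$, and is a proper subgroup of $G$.

By Fact~\ref{neumann}, we can recursively choose $c_0, c_1, \ldots \in G$ so that $c_i \notin c_j+H_l$ whenever $j<i$ and $1 \leq l \leq m$. The trace of $X-c_i$ on $p_l+G$ is $X_l-c_i$, and for fixed $l$ these traces are pairwise distinct. Thus $(X-c_i) \mathbin{\triangle} (X-c_j)$ meets each of $U_1, \ldots, U_m$ whenever $i \neq j$.

Color each tuple $j_1 < \ldots < j_n$ by a set $S$ for which (\ref{omit}) has no solution with parameters $c_{j_1}, \ldots, c_{j_n}$. By Ramsey's theorem we may pass to a subsequence on which $S$ is constant. Now take $a_i = c_{2i}$ and $b_i = c_{2i+1}$, so that each $Y_i$ meets $U_1, \ldots, U_m$. Suppose that $x \in Y_{i_1} \cap \ldots \cap Y_{i_n}$ with $i_1 < \ldots < i_n$. For each $k$, the point $x$ lies in exactly one of $X-c_{2i_k}$ and $X-c_{2i_k+1}$, so we can choose $j_k \in \{2i_k, 2i_k+1\}$ such that $x \in X-c_{j_k}$ if and only if $k \in S$. This contradicts the choice of $S$. Hence the $Y_i$ are $n$-inconsistent.
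\end{proof}

Combining the lemmas gives Corollary 2.3 and Theorem 2.26 of \cite{DG}.

\begin{thm}\label{burden2}
Suppose that $\mc{R}$ has burden at most $2$ and defines an infinite discrete set.
\begin{enumerate}
\item No Cantor-like set is definable in $\mc{R}$.
\item If $\mc{R}$ is divisible and $X$ is a definable set which is dense and codense in some interval, then the formula $x \in X-y$ has the independence property.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B$ be as in Lemma~\ref{discrete}. Since the burden is at most $2$, there is no inp-pattern of depth $2$ in $B$.

(1) If $C$ is definable and Cantor-like, translate it so that $0 \in C$. Then $C \cap B$ is infinite and nowhere dense, and Lemma~\ref{nowhere} gives a pattern of depth $2$ in $B$, a contradiction.

(2) After a translation, $X$ is dense and codense in an interval $I \subseteq B$. If $X$ has NIP translates, then Lemma~\ref{dense} extends a row of pairwise disjoint subintervals of $I$ to a pattern of depth $2$ in $B$, again a contradiction.
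\end{proof}

The main theorem of \cite{DG} follows.

\begin{thm}\label{main}
Let $\mc{R}$ be an expansion of a divisible OAG of dp-rank at most $2$ which defines an infinite discrete set. Then no definable subset of $R$ is Cantor-like, and none is dense and codense in an interval.
\end{thm}

\begin{proof}
By Fact~\ref{adler}, the burden of $\mc{R}$ is at most $2$ and no formula has the independence property. Apply Theorem~\ref{burden2}.
\end{proof}

\section{A trichotomy for divisible OAGs of dp-rank 2}

In this section we observe that the three lemmas can be applied one after another. We keep the standing assumptions of Section 2.

\begin{thm}\label{count}
Suppose that $\mc{R}$ is divisible and defines sets of $n$ of the following three kinds:
\begin{enumerate}
\item an infinite discrete set $D$;
\item a Cantor-like set $C$;
\item a set $X$ with NIP translates which is dense and codense in some interval.
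\end{enumerate}
Then the burden of $\mc{R}$ is at least $n+1$.
\end{thm}

\begin{proof}
After translating $C$ and $X$, we can choose an interval $I$ around $0$ such that, for whichever of the three sets are present, $I$ is contained in the interval $B$ of Lemma~\ref{discrete}, $0 \in C$, and $X$ is dense and codense in $I$.

Start with a pattern which is thick in $I$. If $C$ is present, take the pattern of depth $2$ given by Lemma~\ref{nowhere} for $C \cap I$; otherwise take one of depth $1$. If $X$ is present, add a row by Lemma~\ref{dense}, obtaining a pattern in $I$. Finally, if $D$ is present, increase the depth once more by Lemma~\ref{discrete}.
\end{proof}

Together with Fact~\ref{adler}, this proves the conjecture stated in the introduction of \cite{DG}.

\begin{cor}\label{trichotomy}
An expansion of a divisible OAG of dp-rank at most $2$ defines sets of at most one of the following kinds: infinite discrete sets, Cantor-like sets, and sets which are dense and codense in an interval.
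\end{cor}

We also obtain a new proof of \cite[Theorem 3.6]{S}.

\begin{cor}[Simon]
In an expansion of a divisible OAG of dp-rank $1$, every infinite definable $X \subseteq R$ has interior.
\end{cor}

\begin{proof}
Suppose that $X$ has empty interior. If $X$ is dense in an interval, then it is also codense there, and Theorem~\ref{count} applies. Otherwise $X$ is nowhere dense; by saturation some interval contains infinitely many of its points, and Lemma~\ref{nowhere} applies. In both cases the burden is at least $2$, contradicting Fact~\ref{adler}.
\end{proof}

The bound in Theorem~\ref{count} is attained with $n=2$ by $\langle \mathbb{R}; <, +, \mathbb{Z}, \mathbb{Q}\rangle$, which has dp-rank $3$ \cite{DG17}. The hypothesis on translates cannot be omitted, since \cite[Section 3]{DG} constructs a divisible OAG of burden $2$ defining both an infinite discrete set and a dense-codense set.

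Corollary~\ref{trichotomy} answers \cite[Question 2.27]{DG} negatively for dp-rank $2$. For burden $2$ we do not settle that question, but Theorem~\ref{count} reduces it to the following.

\begin{quest}
Can an expansion of a divisible OAG of burden $2$ define a Cantor-like set together with a set $X$, dense and codense in an interval, for which $x \in X-y$ has the independence property?
\end{quest}

\begin{thebibliography}{9}

\bibitem{A}
H.~Adler, \emph{Strong theories, burden, and weight}, preprint, 2007.

\bibitem{DG17}
A.~Dolich and J.~Goodrick, \emph{Strong theories of ordered Abelian groups}, Fund. Math. \textbf{236} (2017), 269--296.

\bibitem{DG}
A.~Dolich and J.~Goodrick, \emph{Topological properties of definable sets in ordered Abelian groups of burden 2}, arXiv:2207.08741. Statement numbers refer to the arXiv version.

\bibitem{G}
J.~Goodrick, \emph{A monotonicity theorem for dp-minimal densely ordered groups}, J. Symb. Log. \textbf{75} (2010), 221--238.

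\bibitem{JSW}
F.~Jahnke, P.~Simon and E.~Walsberg, \emph{Dp-minimal valued fields}, J. Symb. Log. \textbf{82} (2017), 151--165; arXiv:1507.03911.

\bibitem{N}
B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{S}
P.~Simon, \emph{On dp-minimal ordered structures}, J. Symb. Log. \textbf{76} (2011), 448--460; arXiv:0909.4242.

\bibitem{Guide}
P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
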